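# Equality of relative free Fisher information over an arbitrary subalgebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D\subset B$. Nica, Shlyakhtenko and Speicher proved that, for finite-dimensional $D$, the equality $\Phi^*(X:B)=\Phi^*(X:D)<\infty$ forces $X$ to be free from $B$ over $D$. They asked what happens for general $D$. We determine the equality case for every $D$: it is freeness over a canonical algebra $D_X\supset D$ that does not depend on $B$. We prove corresponding results for liberation Fisher information and free entropy. The original implication holds for all $X$ and $B$ exactly when $D$ is atomic. Under finite joint Fisher information, it holds when $D$ is generated by one variable and fails for two. We also show that the kernel of the closed free difference quotient over $D$ can be larger than $L^2(D)$.

## 1. Introduction

Throughout, $(M,\tau)$ is a von Neumann algebra with a faithful normal tracial state. Subalgebras are unital von Neumann subalgebras unless stated otherwise. We write $E_C$ for the trace-preserving expectation onto $C$, and $B\ominus C=\{b\in B:E_Cb=0\}$.

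Let $X=(X_1,\dots,X_n)$ be a self-adjoint tuple. We say that $X$ is *free from $B$ over $C$* if $W^*(C,X)$ and $B\vee C$ are free with amalgamation over $C$. We do not require $C\subset B$.

Let $\partial_j$ be the derivation on polynomials with coefficients in $B$ given by $\partial_jX_k=\delta_{jk}1\otimes1$ and $\partial_jB=0$. Voiculescu's conjugate variables [V5] are the vectors $J_j(X:B)\in L^2(W^*(B,X))$ satisfying
$$\tau(J_jp)=(\tau\otimes\tau)(\partial_jp)\quad\text{for all polynomials }p.$$
One sets $\Phi^*(X:B)=\sum_j\|J_j\|_2^2$, or $\infty$ if they do not exist. Let $S$ be a standard semicircular $n$-tuple free from $M$, and put $X^t=X+\sqrt t\,S$. The relative free entropy is
$$\chi^*(X:B)=\frac12\int_0^\infty\Big(\frac n{1+t}-\Phi^*(X^t:B)\Big)dt+\frac n2\log(2\pi e).$$

### Previous results

Let $D\subset B$. If $X$ is free from $B$ over $D$, then $\Phi^*(X:B)=\Phi^*(X:D)$ (Shlyakhtenko [S]). When these quantities are finite, Voiculescu proved the converse for $D=\mathbb C$ [V6]. Nica, Shlyakhtenko and Speicher proved it for $\dim D<\infty$, along with versions for the liberation gradient and for $\chi^*$ [NSS, Theorems 6.1, 6.2, 6.5].

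They left the general case open. They also phrased it as follows: if the free entropy of $X$ given $Y,Z$ equals that of $X$ given $Z$, must $X$ and $Y$ be free over $Z$? To my knowledge, their theorem is the best previous result on this question. The additivity criteria in [BG, MGC] concern different Fisher informations, defined through an operator-valued expectation.

A related problem of Voiculescu asks whether the closure of the free difference quotient over $D$ has kernel $L^2(D)$. Ito [I] disproved the stronger conjectured Poincaré inequality, and records the kernel problem as open.

### New results

**Theorem 1.** Let $D$ be any subalgebra with $\Phi^*(X:D)<\infty$. Among the subalgebras $C$ satisfying
$$D\subset C\subset W^*(D,X),\qquad \Phi^*(X:C)<\infty,$$
there is a largest one, denoted $D_X$. For every $B\supset D$,
$$\Phi^*(X:B)=\Phi^*(X:D)\iff X\text{ is free from }B\text{ over }D_X.$$
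The same holds with $X$ replaced by a unital $*$-subalgebra $A$, and $\Phi^*$ by the liberation Fisher information $\varphi^*(A:B)=\|j(A:B)\|_2^2$ of [V6].

Taking $B=D_X$ shows that, for fixed $X$ and $D$, the equivalence in [NSS] holds for all $B$ exactly when $D_X=D$.

**Theorem 2.** Put $D_X^\infty=\bigcap_{t\ge0}W^*(D,X^t)$. If $\chi^*(X:D)>-\infty$, then for every $B\supset D$,
$$\chi^*(X:B)=\chi^*(X:D)\iff X\text{ is free from }B\text{ over }D_X^\infty.$$

**Theorem 3.** Suppose that either

- (a) $D$ is atomic, that is, a direct sum of matrix algebras; or
- (b) $D=W^*(Z)$ for one self-adjoint $Z$ with $\Phi^*(Z:W^*(X))<\infty$.

Then $D_X^\infty=D$. Moreover $D_X=D$ whenever $D_X$ is defined, in both settings of Theorem 1.

Hypothesis (b) holds if $\Phi^*(X,Z)<\infty$. In that case the question about $X,Y,Z$ has a positive answer, with no assumption on $Y$. Both parts of Theorem 3 are sharp.

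**Theorem 4.**

(a) Let $(D,\tau)$ be any non-atomic tracial von Neumann algebra, and let $B=D\otimes\mathbb C^2$. In a tracial extension of $B$ there is a self-adjoint $X$, not free from $B$ over $D$, with
$$\Phi^*(X:B)=\Phi^*(X:D)<\infty,\qquad \chi^*(X:B)=\chi^*(X:D)>-\infty. \tag{1}$$

(b) There are self-adjoint $X,Y,Z_1,Z_2$ with $\Phi^*(X,Y,Z_1,Z_2)<\infty$ such that (1) holds for $D=W^*(Z_1,Z_2)$ and $B=W^*(D,Y)$, but $X$ and $Y$ are not free over $D$. One can take $Z_1,Z_2$ to be free standard semicirculars.

When $\Phi^*(X:D)<\infty$, the operator $\partial=(\partial_1,\dots,\partial_n)$ on $D\langle X\rangle$ is $L^2$-closable [V5]. Write $\bar\partial$ for its closure.

**Corollary 5.** One has $L^2(D)\subset\ker\bar\partial\subset L^2(D_X)$. The equality $\ker\bar\partial=L^2(D)$ holds for all $X$ with $\Phi^*(X:D)<\infty$, in all tracial extensions of $D$, if and only if $D$ is atomic. It also holds when $D=W^*(Z)$ for one self-adjoint $Z$ with $\Phi^*(X,Z)<\infty$.

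The proof in [NSS] uses a $D$-valued liberation gradient, which need not exist for infinite-dimensional $D$. We instead extend the derivations, in a weak sense, to the whole von Neumann algebra. Equality of Fisher informations makes these extensions commute with a conditional expectation, and freeness over their kernel follows by induction.

We use three standard facts.

- **(S1)** Conjugate relations need only be checked with coefficients in a weakly dense unital $*$-subalgebra, since both sides are separately normal in the coefficients.
- **(S2)** One has $J_j(S:B)=S_j$ for all $j$ if and only if $S$ is a standard semicircular tuple free from $B$. For "if", see [V5]. Conversely, these relations determine all mixed moments by induction on degree.
- **(S3)** If $S$ is free from $M$, then it is free from $M$ over every subalgebra of $M$.

## 2. Extending derivations

A *Leibniz form* on a tracial von Neumann algebra $N$ is a trilinear map $\omega:N^3\to\mathbb C$ such that, for some constant $c$,
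$$\omega(a,xy,b)=\omega(a,x,yb)+\omega(ax,y,b),\qquad |\omega(a,x,b)|\le c\|a\|\,\|x\|_2\,\|b\|.$$
We say that $\omega$ *vanishes at $x$* if $\omega(a,x,b)=0$ for all $a,b$. These $x$ form a unital algebra $\ker\omega$, closed in $N$ under inverses and $\|\cdot\|_2$-limits. Hence two Leibniz forms that agree on a self-adjoint set, or at a unitary, agree on the von Neumann algebra it generates.

If $\omega$ is a Leibniz form and $p,q\in N$, then so is
$$\omega[p,q](a,x,b)=\omega(pa,x,bq).$$

Let $\mathcal P$ be a unital $*$-algebra with a unital $*$-homomorphism onto a weakly dense $*$-subalgebra of $N$. Traces and norms of elements of $\mathcal P$ mean those of their images. Let $\partial:\mathcal P\to\mathcal P\otimes\mathcal P$ be a derivation. Write
$$\partial p=\sum p'\otimes p'',\qquad L(p)=\sum p'\tau(p''),\qquad R(p)=\sum\tau(p')p''.$$

**Proposition 6.** Assume:

- (H1) $\partial(p^*)=\sum p''^*\otimes p'^*$.
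- (H2) $(\partial\otimes\mathrm{id})\partial p-(\mathrm{id}\otimes\partial)\partial p=\epsilon\sum p'\otimes1\otimes p''$ for a constant $|\epsilon|\le1$.
- (H3) Some $J\in L^2(N)$ satisfies $\tau(Jp)=(\tau\otimes\tau)(\partial p)$ for all $p$.

Then there is a separately normal Leibniz form $\omega$ on $N$ with
$$\omega(a,p,b)=\sum\tau(ap')\tau(p''b)\qquad(a,b\in N,\ p\in\mathcal P), \tag{2}$$
$$\omega(a,x,b)=\tau\big(x\,(bJa-bR(a)-L(b)a)\big)\qquad(a,b\in\mathcal P,\ x\in N). \tag{3}$$
It satisfies $\overline{\omega(a,x,b)}=\omega(b^*,x^*,a^*)$, so $\ker\omega$ is a von Neumann subalgebra.

For free difference quotients, the key estimate below is Dabrowski's [D, Lemma 12], and we adapt his argument to allow $\epsilon\ne0$. Its use for passing to weak closures follows [MSW]. The vector in (3) comes from Voiculescu's formula for $\partial^*$ [V5].

*Proof.* By (H1), $J=J^*$ and $L(b)^*=R(b^*)$. Put $K(b)=bJ-L(b)$. Applying (H3) to $xb$ gives
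$$\tau(xK(b))=\tau(R(x)b)\qquad(x,b\in\mathcal P). \tag{4}$$
By (H2) and (H3), $R(R(x))=\sum\tau(Jx')x''-\epsilon R(x)$. The Leibniz rule gives $\sum x'\tau(x''b)=xK(b)-K(xb)$. Taking $x=b^*$, we obtain
$$\begin{aligned}\|K(b)\|_2^2&=\tau(Jb^*K(b))-\tau\big(R(R(b^*))\,b\big)\\&=\tau(JK(b^*b))+\epsilon\,\tau(b^*K(b)).\end{aligned}$$
For $\|b\|\le1$ it follows that
$$\|K(b)\|_2\le1+\big(\|J\|_2\|K(b^*b)\|_2\big)^{1/2}\le1+\|J\|_2+\tfrac14\|K(b^*b)\|_2.$$
Iterate along $b_0=b$, $b_{m+1}=b_m^*b_m$. The Leibniz rule gives $\|K(b_m)\|_2=O(2^m)$, so the remainder $4^{-m}\|K(b_m)\|_2$ tends to zero. Thus $\|K(b)\|_2\le\frac43(1+\|J\|_2)$. Consequently $\|L(b)\|_2\le c\|b\|$ on $\mathcal P$ for some constant $c$.

By (4) and Kaplansky's density theorem, each $b\in N$ determines a unique $L(b)\in L^2(N)$ with $\|L(b)\|_2\le c\|b\|$ and
$$\tau(xL(b))=\tau(Jxb)-\tau(R(x)b)\qquad(x\in\mathcal P).$$
The functional $b\mapsto\tau(xL(b))$ is normal for $x\in\mathcal P$. By approximation it is normal for all $x\in L^2(N)$.

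Set $R(b)=L(b^*)^*$, and define $\omega$ by (3) for all $a,x,b\in N$. This form is separately normal and satisfies the required bound. Applying (H3) to $apb$ proves (2) for $a,p,b\in\mathcal P$. The Leibniz and adjoint identities follow on $\mathcal P$. All three identities extend, one variable at a time, by normality. ∎

## 3. Proof of Theorem 1

We treat both settings together.

- **Fisher case.** $\mathcal A$ is the algebra of polynomials in $n$ self-adjoint indeterminates, evaluated at $X$, with the derivations $\partial_j$.
- **Liberation case.** $\mathcal A=A$, with the single derivation $\partial a=\mathrm i(a\otimes1-1\otimes a)$. Here $X$ stands for $A$, $\Phi^*$ stands for $\varphi^*$, and $J=\mathrm i\,j(A:B)$.

For a subalgebra $B$, let $\mathcal P_B$ be the algebraic free product $\mathcal A*B$, and extend the derivations by $\partial_jB=0$. Put $N_B=W^*(B,X)$, and abbreviate the tuple $(J_j(X:B))_j$ to $J(B)$.

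Both sides of (H2) are derivations into $\mathcal P_B^{\otimes3}$ with its outer bimodule structure. Checking generators gives (H1) and (H2), with $\epsilon=0$ in the Fisher case and $\epsilon=\mathrm i$ in the liberation case. If $J(B)$ exists, Proposition 6 therefore gives forms $\omega_j^B$ on $N_B$. Define
$$B_X=\bigcap_j\ker\omega_j^B.$$
This is a subalgebra between $B$ and $N_B$. We check below that it has the maximality property in Theorem 1.

For $D\subset B$ we have $J(D)=E_{N_D}J(B)$. Hence $\Phi^*(X:D)\le\Phi^*(X:B)$, and equality of finite values means $J(D)=J(B)$.

**Lemma 7.** Let $D\subset B$, and suppose $J(B)$ exists. Write $N=N_D$ and $E=E_N$.

(i) For $x\in N$ and $a,b\in N_B$,
$$\omega_j^B(a,x,b)=\omega_j^D(Ea,x,Eb).$$
In particular, $D_X=N\cap B_X$.

(ii) If $J(B)=J(D)$, then for $a,b\in N$ and $x\in N_B$,
$$\omega_j^B(a,x,b)=\omega_j^D(a,Ex,b).$$

*Proof.* For $x\in\mathcal P_D$, part (i) follows from (2). For $a,b\in\mathcal P_D$, part (ii) follows from (3), because the vector there lies in $L^2(N)$. Both identities extend by normality. ∎

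**Lemma 8.** Suppose $J(D)$ exists.

(i) If $D\subset C\subset D_X$, then $J(C)=J(D)$.

(ii) If $X$ is free from $B\supset D$ over $D$, then $J(B)=J(D)$.

*Proof.* (i) Formula (2) for $\omega_j^D$ holds for $p\in\mathcal A$ and for $p\in C$. By the Leibniz rule it holds on $\mathcal P_C$. Now take $a=b=1$ and use (3).

(ii) This is known [S, V6]; we recall the argument. The space $\mathcal P_B$ is spanned by $\mathcal P_D$ and the words
$$p=p_0b_1p_1\cdots b_kp_k\qquad(k\ge1),$$
where $b_l\in B\ominus D$, $p_l\in\mathcal P_D$, and $E_Dp_l=0$ for $0<l<k$. By freeness, such words are orthogonal to $N_D$, so $\tau(J_j(D)p)=0$. Each term of $\partial_jp$ has such a word in at least one tensor factor. Thus $(\tau\otimes\tau)(\partial_jp)=0$ too. ∎

*Proof of Theorem 1.* Put $N=N_D$, $E=E_N$ and $C=D_X$. Lemma 8(i) gives $\Phi^*(X:C)<\infty$. If $D\subset C'\subset N$ and $\Phi^*(X:C')<\infty$, then Lemma 7(i) gives $C'\subset N\cap C'_X=C$. This proves maximality.

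If $X$ is free from $B$ over $C$, Lemma 8 gives $J(B\vee C)=J(C)=J(D)$. Monotonicity then yields $\Phi^*(X:B)=\Phi^*(X:D)$.

Conversely, suppose $J(B)=J(D)$, and put $Q=B_X$. By Lemma 7(i), $Q\supset B\vee C$. We prove that $N$ and $Q$ are free over $C$. Since $E$ is $N$-bimodular, it suffices to show that
$$Ew=0\quad\text{for}\quad w=q_0x_1q_1\cdots x_kq_k,\qquad q_l\in Q\ominus C,\quad x_l\in N\ominus C.$$

We use induction on $k$. Lemma 7(ii) gives $E(Q)\subset C$. Thus $Eq_0=E_Cq_0=0$, which is the case $k=0$.

Let $k\ge1$. For each $l$, write $w=w_l^-x_lw_l^+$. By induction, $Ew_l^\pm=0$. The forms $\omega_j^B$ vanish at every $q_l$. So for $a,b\in N$, Lemma 7 and the Leibniz rule give
$$\begin{aligned}\omega_j^D(a,Ew,b)=\omega_j^B(a,w,b)&=\sum_l\omega_j^B(aw_l^-,x_l,w_l^+b)\\&=\sum_l\omega_j^D\big(aE(w_l^-),x_l,E(w_l^+)b\big)=0.\end{aligned}$$
Hence $Ew\in C$.

It remains to show that $\tau(cw)=0$ for $c\in C$. Write $q_kcq_0=q+c'$ with $q\in Q\ominus C$ and $c'\in C$. By traciality,
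$$\tau(cw)=\tau(qx_1q_1\cdots q_{k-1}x_k)+\tau(c'x_1q_1\cdots q_{k-1}x_k).$$
The first term vanishes because $E(qx_1\cdots q_{k-1})=0$ by induction. For $k\ge2$, the second vanishes because $E(q_1x_2\cdots q_{k-1})=0$. For $k=1$, the two terms are $\tau(qx_1)=0$ and $\tau(c'x_1)=0$. ∎

## 4. Proof of Theorem 2

Write $N_t=W^*(D,X^t)$. For $t>0$, (S2) gives $J(X^t:N_0)=S/\sqrt t$. Thus $D_t:=D_{X^t}$ is defined without any assumption on $X$.

**Lemma 9.** One has $D_t=N_0\cap N_t$. These algebras decrease as $t$ increases, and their intersection is $D_X^\infty$.

*Proof.* Let $Q=(N_0)_{X^t}$. Lemma 8(i) gives $J(X^t:Q)=S/\sqrt t$. Since $Q$ contains $X$, this says $J(S:Q)=S$. By (S2) and (S3), $W^*(N_0,S)$ and $Q$ are free over $N_0$. But $Q\subset W^*(N_0,S)$, so each element of $Q\ominus N_0$ is orthogonal to itself. Hence $Q=N_0$, and Lemma 7(i) gives $D_t=N_t\cap N_0$.

In particular, $D_t$ is a subalgebra of $N_0$ that does not depend on the choice of $S$. For $0<r<t$, we may therefore compute it using $X^r+\sqrt{t-r}\,S'$, where $S'$ is a further free semicircular tuple. Applying the formula just proved with initial tuple $X^r$ gives $D_t\subset N_r$. Thus $D_t\subset N_0\cap N_r=D_r$. The last assertion is now immediate. ∎

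**Lemma 10.** Let $C\subset F\subset M$. Then $X^t$ is free from $F$ over $C$ if and only if $X$ is.

*Proof.* By [NSS, Theorem 3.5], a tuple is free from $F$ over $C$ if and only if each map $k$ in its $F$-valued cumulant series satisfies
$$k(f_1,\dots,f_m)=E_C\,k(E_Cf_1,\dots,E_Cf_m)\qquad(f_l\in F).$$
This condition is linear in $k$. By (S3), the cumulants of $\sqrt t\,S$ satisfy it. Also by (S3), $X$ and $S$ are free over $F$. So the cumulants of $X^t$ are the sums of those of $X$ and $\sqrt t\,S$. ∎

*Proof of Theorem 2.* Entropy is bounded above [V5], so $\chi^*(X:D)$ is finite. By monotonicity, the two entropies are equal exactly when
$$\Phi^*(X^t:B)=\Phi^*(X^t:D)\quad\text{for almost every }t>0. \tag{5}$$

Put $C=D_X^\infty$. If $X$ is free from $B$ over $C$, then so is $X^t$, by Lemma 10. Since $D\subset C\subset D_t$, Lemma 8 gives $J(X^t:B\vee C)=J(X^t:D)$. This implies (5).

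Conversely, assume (5), and choose $t_k\uparrow\infty$ at which equality holds. By Theorem 1 and Lemma 10, $N_0$ and $B\vee D_{t_k}$ are free over $D_{t_k}$. Let $a_1,\dots,a_m$ come alternately from $N_0\ominus C$ and $(B\vee C)\ominus C$. Then
$$E_C\big((a_1-E_{D_{t_k}}a_1)\cdots(a_m-E_{D_{t_k}}a_m)\big)=0.$$
By Lemma 9 and reverse martingale convergence, $E_{D_{t_k}}a_l\to E_Ca_l=0$ in $L^2$, with bounded operator norms. Hence $E_C(a_1\cdots a_m)=0$. ∎

## 5. Proof of Theorem 3

First suppose that $J(D)$ exists, and put $N=W^*(D,X)$. Consider the Leibniz form
$$\iota(a,x,b)=\tau(ax)\tau(b)-\tau(a)\tau(xb).$$
In the Fisher case put $\Omega=\sum_j(\omega_j^D[X_j,1]-\omega_j^D[1,X_j])$. In the liberation case put $\Omega=-\mathrm i\,\omega^D$. In both cases, $\Omega$ agrees with $\iota$ on $W^*(X)$ and vanishes on $D_X$.

Fix $z\in D_X\ominus D$. We show that $z=0$.

**Case (a).** We apply the averaging idea of [NSS] to one summand at a time. Let $(e_{kl})$ be matrix units of a summand of $D$. For $d\in D$,
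$$\sum_kde_{k1}\otimes e_{1k}=\sum_ke_{k1}\otimes e_{1k}d.$$
Therefore the Leibniz form $\sum_k(\iota-\Omega)[e_{k1},e_{1k}]$ vanishes on $D$. It also vanishes on $W^*(X)$, so it is zero. Evaluating it at $(z^*,z,1)$ gives
$$\tau(e_{11}z^*z)\,\tau(e_{11})=0.$$
Thus $ze=0$ for every minimal projection $e$ of $D$, and $z=0$.

**Case (b).** Since $\Phi^*(Z)<\infty$, the law of $Z$ has a density $\rho\in L^3(\mathbb R)$ [MS, Chapter 8]. As $\rho$ is integrable, it also lies in $L^2(\mathbb R)$.

Let $\sigma$ be the form on $N$ associated with the difference quotient in $Z$ over $W^*(X)$. Then
$$\iota=\Omega+\sigma[Z,1]-\sigma[1,Z], \tag{6}$$
because the two sides agree on $W^*(X)$ and at $Z$. Define
$$f(t)=\sigma(e^{\mathrm itZ}z^*,\,z,\,e^{-\mathrm itZ}).$$

We claim that $f(t)\to0$ as $|t|\to\infty$. If the middle argument is replaced by a polynomial $p$ in $Z$ over $W^*(X)$, formula (2) gives
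$$\sum\tau(e^{\mathrm itZ}z^*p')\,\tau(p''e^{-\mathrm itZ}).$$
This tends to zero by the Riemann–Lebesgue lemma. The replacement changes $f$ by at most $c\|z\|\,\|z-p\|_2$, uniformly in $t$. This proves the claim.

The function $f$ is continuously differentiable. Using (6), $z\in D_X$ and $E_Dz=0$, we get
$$f'(t)=\mathrm i\,\iota(e^{\mathrm itZ}z^*,z,e^{-\mathrm itZ})=\mathrm i\,\tau(e^{\mathrm itZ}z^*z)\,\tau(e^{-\mathrm itZ}).$$
Write $E_D(z^*z)=h(Z)$ with $h\ge0$ bounded. Both $h\rho$ and $\rho$ lie in $L^2(\mathbb R)$. By Plancherel's theorem, $f'$ is integrable and
$$0=\int_{\mathbb R}f'(t)\,dt=2\pi\mathrm i\int_{\mathbb R}h(s)\rho(s)^2\,ds.$$
Hence $h(Z)=0$, and $z=0$.

**The algebra $D_X^\infty$.** We no longer assume that $J(D)$ exists. Hypothesis (a) does not involve $X$. Hypothesis (b) passes to $X^t$, since (S3) and Lemma 8(ii) give
$$\Phi^*(Z:W^*(X^t))\le\Phi^*(Z:W^*(X,S))=\Phi^*(Z:W^*(X)).$$
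Thus $D_t=D$ for all $t>0$, and $D_X^\infty=D$ by Lemma 9. ∎

## 6. Proofs of Theorem 4(a) and Corollary 5

The first example uses a familiar effect: averaging over a diffuse algebra removes free semicircular noise and fixes the commutant. A related effect appears in the examples separating $\chi$ from $\chi^*$; see [J].

*Proof of Theorem 4(a).* Choose a nonzero central projection $P\in D$ with $DP$ diffuse. Choose a unitary $v$ of $DP$ with $\tau(v^k)=0$ for $k\ge1$. Give $\mathbb C^2$ the uniform trace, and put $w=P\otimes(1,-1)\in B$. This element is nonzero, commutes with $D$, and is orthogonal to $D$.

Let $T$ be a standard semicircular free from $B$, and set $X=w+T$. The vectors $v^kTv^{*k}$, $k\ge1$, are orthogonal and have $L^2$-norm $\tau(P)$. Hence
$$p_m:=\frac1m\sum_{k=1}^mv^kXv^{*k}\longrightarrow w\quad\text{in }L^2. \tag{7}$$
So $W^*(D,X)$ contains $w$, and therefore $T$. Since $J(X:B)=T$, both Fisher informations equal $1$.

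The same argument applies to $X^t=w+\sqrt{1+t}\,T'$, where $T'$ is again a standard semicircular free from $B$. Both Fisher informations are then $1/(1+t)$, so both entropies equal $\frac12\log(2\pi e)$.

Finally, $w\in B\ominus D$ and $\tau(Xw)=\tau(P)\ne0$. Thus $X$ is not free from $B$ over $D$. ∎

*Proof of Corollary 5.* Clearly $L^2(D)\subset\ker\bar\partial$. Extend each $\omega=\omega_j^D$ by continuity to $L^2$ in its middle argument. By (2), these forms vanish on $\ker\bar\partial$. By the adjoint identity, they also vanish at the real and imaginary parts of its elements.

So let $x=x^*\in L^2(W^*(D,X))$ be a vector at which all these forms vanish. Put $r=(x+\mathrm i)^{-1}$ and $x_k=x1_{[-k,k]}(x)$. The Leibniz rule gives
$$\omega(ar,(x_k+\mathrm i)r,b)=\omega(ar,x_k,rb)+\omega(ar(x_k+\mathrm i),r,b).$$
Here $x_k\to x$ in $L^2$, and $(x_k+\mathrm i)r\to1$ boundedly and strongly. In the limit we obtain $\omega(a,r,b)=0$. Thus $r\in D_X$, and $x\in L^2(D_X)$.

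The positive assertions now follow from Theorem 3. If $D$ is not atomic, use the example above. In (7),
$$\|\partial p_m\|_2=\Big\|\frac1m\sum_{k=1}^mv^k\otimes v^{*k}\Big\|_2=\frac{\tau(P)}{\sqrt m}\longrightarrow0.$$
So $w\in\ker\bar\partial$, although $w\notin L^2(D)$. ∎

## 7. Proof of Theorem 4(b)

The construction is a free analogue of the non-uniqueness of Gaussian Gibbs states on a tree. It uses two different covariances that invert the same local operator.

### The model

Let $\Gamma$ be the free group on $s_1,s_2$, with identity $e$, and let $\Sigma=\{s_1^{\pm1},s_2^{\pm1}\}$. Its Cayley tree has edges $\{x,xs\}$ for $s\in\Sigma$, and distance $d$. For $0<q<1$, the kernel
$$\phi_q(x,y)=\frac q{1-q^2}\,q^{d(x,y)}$$
is positive definite [H]. Define
$$(\Delta f)(x)=\tfrac72f(x)-\sum_{s\in\Sigma}f(xs).$$
The adjacency operator on $\ell^2(\Gamma)$ has norm $2\sqrt3<\frac72$ [K], so $\Delta\ge0$ there. Both $q=\frac23$ and $q=\frac12$ solve $q^{-1}+3q=\frac72$. For these two values, direct substitution gives the pointwise identity
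$$\Delta\phi_q(\cdot,y)=\delta_y. \tag{8}$$

Take three mutually free centered semicircular families $(U_x)$, $(V_x)$, $(S_x)$ indexed by $\Gamma$, with respective covariances $\phi_{2/3}$, $\phi_{1/2}$ and $\delta_{xy}$. Form the tracial crossed product of the algebra they generate by the left translation action of $\Gamma$. Denote the group unitaries by $u_g$. Set
$$X_x=\frac{U_x+V_x}{\sqrt2},\qquad Y_x=\frac{U_x-V_x}{\sqrt2},\qquad X=X_e,\quad Y=Y_e,\quad S=S_e.$$
Let $D=W^*(u_{s_1},u_{s_2})$, $B=W^*(D,Y)$ and $M=W^*(B,X)$. Then $E_DX=E_DY=0$, whereas
$$\tau(XY)=\tfrac12\big(\tfrac65-\tfrac23\big)=\tfrac4{15}.$$
So $X$ and $Y$ are not free over $D$.

If $T_1,\dots,T_m$ are linear combinations of $U_e,V_e,S_e$, then
$$p=u_{h_0}T_1u_{h_1}\cdots T_mu_{h_m}=v_1\cdots v_mu_h, \tag{9}$$
where $x_l=h_0\cdots h_{l-1}$, $v_l=u_{x_l}T_lu_{x_l}^*$ and $h=h_0\cdots h_m$. The trace of $p$ is zero unless $h=e$. In that case it is given by the free Wick formula: the sum, over noncrossing pairings, of the products of covariances.

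### Step 1: the equalities (1)

For $\eta$ in the $L^2$-closed linear span of the semicircular families, the Wick formula gives
$$\tau(\eta p)=\delta_{h,e}\sum_l\tau(\eta v_l)\,\tau(v_1\cdots v_{l-1})\,\tau(v_{l+1}\cdots v_m).$$
On the other hand, deleting $T_l$ from (9) and multiplying the traces of the two remaining pieces gives
$$\delta_{h,e}\,\delta_{x_l,e}\,\tau(v_1\cdots v_{l-1})\,\tau(v_{l+1}\cdots v_m).$$
Comparing these with $\eta=S$ shows that $J(S:M)=S$. So $S$ is free from $M$, and we may use it to form $X^t$.

Put $X_x^t=X_x+\sqrt t\,S_x$ for $t\ge0$. The same comparison, with (S1), shows that $\eta$ satisfies the conjugate relations for $X^t$ over $B$ provided that
$$\tau(\eta X_y^t)=\delta_{e,y},\qquad\tau(\eta Y_y)=0\qquad(y\in\Gamma). \tag{10}$$

Let $\xi_x=\frac72X_x^t-\sum_{s\in\Sigma}X_{xs}^t\in W^*(D,X^t)$. By (8),
$$\tau(\xi_xX_y^t)=(1+t\Delta)_{xy},\qquad\tau(\xi_xY_y)=0,\qquad\tau(\xi_x\xi_y)=\big(\Delta(1+t\Delta)\big)_{xy}.$$
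The last identity shows that $f\mapsto\sum_xf(x)\xi_x$ extends to a bounded map $\ell^2(\Gamma)\to L^2(W^*(D,X^t))$. The image $\eta$ of $(1+t\Delta)^{-1}\delta_e$ satisfies (10). Hence $\eta=J(X^t:B)=J(X^t:D)$, and
$$\Phi^*(X^t:B)=\Phi^*(X^t:D)=\langle\Delta(1+t\Delta)^{-1}\delta_e,\delta_e\rangle\le\min(\tfrac72,\tfrac1t).$$
This proves (1). By the symmetry $V\mapsto-V$, we also have $\Phi^*(Y:W^*(D,X))<\infty$.

### Step 2: conjugate variables for the group generators

Fix $s\in\{s_1,s_2\}$ and put $u=u_s$. Let $\mathcal P$ be the algebraic free product of $\mathbb C\Gamma$ with the polynomials in two self-adjoint indeterminates, evaluated at $U_e,V_e$. Define a derivation by
$$\partial u=\mathrm i\,1\otimes u,\qquad\partial u^*=-\mathrm i\,u^*\otimes1,$$
and let it vanish on $U_e$, $V_e$ and the other group generator. It satisfies (H1), and (H2) with $\epsilon=-\mathrm i$. We show that (H3) holds with
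$$J=\mathrm i\big([U_e,U_s]+[V_e,V_s]\big).$$

Remove the edge $\{e,s\}$ from the tree, and let $H$ be the indicator function of the component containing $s$. For $\phi=\phi_q$,
$$\phi(s,x)\phi(e,y)-\phi(e,x)\phi(s,y)=(H(x)-H(y))\,\phi(x,y). \tag{11}$$
Indeed, both sides vanish when $H(x)=H(y)$. If $H(x)=1$ and $H(y)=0$, put $k=d(s,x)$, $l=d(e,y)$ and $c=q/(1-q^2)$. The identity then reads $c^2(1-q^2)q^{k+l}=cq^{k+l+1}$. The remaining case follows by antisymmetry.

Take $p$ as in (9), with each $T_l\in\{U_e,V_e\}$. Both sides of (H3) vanish unless $h=e$, so assume $h=e$. For $a<b$, put
$$w_{ab}=\tau(v_1\cdots v_{a-1})\,\tau(v_{a+1}\cdots v_{b-1})\,\tau(v_{b+1}\cdots v_m).$$
In the Wick expansion of $\tau(Jp)$, the terms pairing the two letters of a commutator cancel. By (11), the other terms give
$$\tau(Jp)=\mathrm i\sum_{a<b}(H(x_a)-H(x_b))\,\tau(v_av_b)\,w_{ab}. \tag{12}$$

To compute the other side, read the group letters of $p$ as a closed walk starting at $e$. An occurrence of $u$ or $u^*$ contributes to $(\tau\otimes\tau)(\partial p)$ only when its step crosses the edge $\{e,s\}$. The signed number of such crossings between $x_l$ and $x_{l+1}$ is $H(x_{l+1})-H(x_l)$. With $x_0=x_{m+1}=e$, we obtain
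$$(\tau\otimes\tau)(\partial p)=\mathrm i\sum_{l=0}^m(H(x_{l+1})-H(x_l))\,\tau(v_1\cdots v_l)\,\tau(v_{l+1}\cdots v_m). \tag{13}$$

Expand (13) over noncrossing pairings of $\{1,\dots,m\}$. Consider a pairing whose outer pairs are $(a_1,b_1),\dots,(a_r,b_r)$, so that $a_1=1$, $a_{k+1}=b_k+1$ and $b_r=m$. It occurs exactly for $l=0,b_1,\dots,b_r$. Its total coefficient is therefore
$$\mathrm i\sum_k(H(x_{a_k})-H(x_{b_k})).$$
The pairings having $(a,b)$ as an outer pair have total weight $\tau(v_av_b)w_{ab}$. Thus (13) equals (12), which proves (H3).

Proposition 6 now gives a Leibniz form $\omega$ on $M$ with
$$\omega(a,u,b)=\mathrm i\,\tau(a)\tau(ub).$$
It vanishes at $X$, at $Y$, and on the von Neumann algebra of the other group generator.

### Step 3: passing to semicircular generators

Let $F$ be the distribution function of the standard semicircle law, and let $g=e^{2\pi\mathrm iF}$. Each Haar unitary $u_{s_k}$ equals $g(Z_k)$ for a standard semicircular $Z_k$ generating $W^*(u_{s_k})$. The variables $Z_1,Z_2$ are free and generate $D$.

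The function $g-1$ is compactly supported, $g'$ is absolutely continuous, and $g''\in L^{3/2}(\mathbb R)$. Write
$$g(x)=1+\int_{\mathbb R}e^{\mathrm itx}\gamma(t)\,dt.$$
Here $\gamma$ is bounded, and $t^2\gamma(t)\in L^3$ by the Hausdorff–Young inequality. Hölder's inequality gives $\int(1+|t|)|\gamma(t)|\,dt<\infty$.

Let $u=g(Z)$ and $\omega$ be as in Step 2. Then
$$\sigma=\int_{\mathbb R}t\,\gamma(t)\int_0^1\omega\big[e^{\mathrm irtZ},\,e^{\mathrm i(1-r)tZ}u^*\big]\,dr\,dt$$
is a Leibniz form on $M$. It vanishes wherever $\omega$ does, and
$$\sigma(a,u,b)=\int_{\mathbb R}\mathrm it\,\gamma(t)\int_0^1\tau(ae^{\mathrm irtZ})\,\tau(e^{\mathrm i(1-r)tZ}b)\,dr\,dt. \tag{14}$$

Let $W=W^*(Z)$, and let $\sigma_0$ be the form on $W$ associated with the difference quotient of the semicircular $Z$. Expanding the exponential series gives, for $a,b\in W$,
$$\sigma_0(a,e^{\mathrm itZ},b)=\mathrm it\int_0^1\tau(ae^{\mathrm irtZ})\,\tau(e^{\mathrm i(1-r)tZ}b)\,dr.$$
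By (14), the forms $\sigma|_{W^3}$ and $\sigma_0$ agree at the generating unitary $u$. Hence they are equal.

For $x\in W$ and $a,b\in M$, we have $\omega(a,x,b)=\omega(E_Wa,x,E_Wb)$. This follows from (2) for Laurent polynomials in $u$, and then by continuity. The same identity holds for $\sigma$, since $E_W$ is $W$-bimodular. Therefore
$$\sigma(a,Z,b)=\sigma_0(E_Wa,Z,E_Wb)=\tau(a)\tau(b).$$

Since $\sigma$ vanishes at the other three variables, the Leibniz rule gives, for every polynomial $p$ in $X,Y,Z_1,Z_2$,
$$|(\tau\otimes\tau)(\partial_Zp)|=|\sigma(1,p,1)|\le c\|p\|_2.$$
By the Riesz representation theorem, $Z_1$ and $Z_2$ have conjugate variables in this four-tuple. Step 1 supplies those of $X$ and $Y$. Hence $\Phi^*(X,Y,Z_1,Z_2)<\infty$. ∎
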